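\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\kO}{\kappa_{\mathrm O}}
\newcommand{\kD}{\kappa_{\mathrm D}}
\newcommand{\pt}{p_{\mathrm t}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Phase coexistence of gradient Gibbs states\\ from the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
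\maketitle

\begin{abstract}
We consider gradient fields on $\Z^d$ whose single-bond weight is a mixture of two centered Gaussians. Biskup and Koteck\'y proved that, for $d=2$ and sufficiently different stiffnesses, some value of the mixing parameter admits two ergodic gradient Gibbs measures of zero tilt. We give a short proof that uses no reflection positivity, spin-wave calculation or duality. The probability of a contour is bounded, for all values of the mixing parameter at once, by the FKG inequality and one-site Gaussian variance estimates. The proof is the same in every $d\ge2$ and improves the original bounds.
\end{abstract}

\section{Introduction}

\subsection{Gradient fields and their tilt}

A gradient field models an interface by real heights $(\phi_x)_{x\in\Z^d}$ with formal energy $\sum_bV(\eta_b)$. The sum runs over the positively oriented nearest-neighbor bonds $b=(x,y)$, and $\eta_b=(\nabla\phi)_b=\phi_y-\phi_x$. Since the heights need not have an infinite-volume limit, one studies Gibbs measures for $\eta$. A shift-invariant measure has a \emph{tilt}, the vector of the means of $\eta_b$ in the $d$ coordinate directions. When $V''$ lies between two positive constants, the tilt determines the ergodic Gibbs measure, by a theorem of Funaki and Spohn~\cite{FS}.

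\subsection{The potential and earlier proofs}

Biskup and Koteck\'y~\cite{BK} showed that this can fail without convexity. Their example is
\begin{equation}\label{V}
\ee^{-V(s)}=p\,\ee^{-\kO s^2/2}+(1-p)\,\ee^{-\kD s^2/2},
\qquad \kO\gg\kD>0,\quad 0<p<1 .
\end{equation}
On $\Z^2$, at a suitable $p$, they found two ergodic states of zero tilt, with gradients of size $\kO^{-1/2}$ in one and $\kD^{-1/2}$ in the other. All ergodic zero-tilt states nevertheless scale to a Gaussian free field; see \cite{BS} and, for more general potentials,~\cite{BCS}.

We know of two proofs of coexistence. The original one establishes reflection positivity, reduces contour probabilities to six periodic bond patterns by chessboard estimates, and computes and compares the six free energies in Fourier space. The states are then extracted using the existence of the thermodynamic free energy, and diagonal reflections give the bound on the disordered state. The second proof is due to Buchholz~\cite{Bu}. He shows that the law of the stiffnesses satisfies the FKG inequality, develops an infinite-volume Gibbs theory for this long-range model, and relates it to gradient Gibbs measures. Non-uniqueness then follows from the self-duality of~$\Z^2$.

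The purpose of this paper is to show that the FKG inequality on a finite torus can replace both the chessboard estimates and the duality.

\section{Main results}

\subsection{Gradient Gibbs measures}

Fix $d\ge2$. For a finite $\Lambda\subset\Z^d$, let $H_\Lambda(\eta)$ be the sum of $V(\eta_b)$ over the bonds that meet $\Lambda$, and put
\begin{equation}\label{DLR}
(\gamma^p_\Lambda F)(\eta)=
\frac{\int F(\eta+\nabla\psi)\,\ee^{-H_\Lambda(\eta+\nabla\psi)}\,\dd\psi}
{\int \ee^{-H_\Lambda(\eta+\nabla\psi)}\,\dd\psi},
\end{equation}
where $\psi\in\R^\Lambda$ is extended by zero. A probability measure $\mu$ on configurations $\eta$ with zero circulation around every plaquette is a \emph{gradient Gibbs measure} if $E_\mu(\gamma_\Lambda^pF)=E_\mu F$ for all finite $\Lambda$ and all bounded continuous local $F$. These are the DLR equations, written in terms of heights.

Rescaling the heights, we assume in all proofs that
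\[
\kD=1,\qquad \kO=q>1 .
\]
Let $\T_L=(\Z/L\Z)^d$ with $L\ge5$. It has $N=L^d$ sites, and its bond set $\B_L$ has $dN$ elements. We expand \eqref{V} on every bond and let $\omega\subset\B_L$ be the set of bonds where the first term is chosen. These bonds are \emph{ordered} and have stiffness $\kappa_b=q$. The others are \emph{disordered} and have $\kappa_b=1$. With $z=p/(1-p)$ and one height pinned to zero, let $Q_{L,p}$ be the law of $(\omega,\nabla\phi)$ under the probability measure proportional to
\[
z^{|\omega|}\exp\Bigl\{-\frac12\sum_{b\in\B_L}\kappa_b(\nabla\phi)_b^2\Bigr\}\,\dd\phi .
\]
Its $\eta$-marginal is the torus Gibbs measure for $V$. Its $\omega$-marginal is
\begin{equation}\label{w}
w(\omega)\propto z^{|\omega|}Z(\omega),\qquad
Z(\omega)=\int\exp\Bigl\{-\frac12\sum_{b\in\B_L}\kappa_b(\nabla\phi)_b^2\Bigr\}\,\dd\phi .
\end{equation}
Neither $Q_{L,p}$ nor $Z(\omega)$ depends on which site is pinned. Given $\omega$, the field is a centered Gaussian; we write $P_\omega$, $E_\omega$ and $\Var_\omega$ for its law, mean and variance.

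\subsection{Coexistence of two states}

\begin{theorem}\label{T:main}
For each $d\ge2$ there are constants $q_0$ and $C$ with the following property. Let $q=\kO/\kD\ge q_0$ and $\epsilon=Cq^{-1/(2d)}$. Then, for some $\pt\in(0,1)$, the potential \eqref{V} with $p=\pt$ has two distinct shift-ergodic gradient Gibbs measures $\mu_\ord$ and $\mu_\dis$ of zero tilt. For every bond $b$ and every $\lambda>0$ they satisfy
\begin{align}
\mu_\ord\bigl(|\eta_b|\ge\lambda/\sqrt{\kO}\bigr)&\le\epsilon+\frac1{4\lambda^2},\label{ord}\\
\mu_\dis\bigl(|\eta_b|\le\lambda/\sqrt{\kD}\bigr)&\le\epsilon+d\lambda .\label{dis}
\end{align}
\end{theorem}

Since $\min\{1,2\lambda\}\le(2\lambda)^{1/4}$, the case $d=2$ contains the main theorem of~\cite{BK} (Theorem~2.2 there), which has $c_1\lambda^{1/4}$ in \eqref{dis} and $\epsilon$ of order $q^{-1/8}$. The two companion theorems of that paper follow with little extra work. Let $R_L=|\omega|/|\B_L|$.

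\begin{theorem}\label{T:torus}
Let $d=2$. In Theorem~\ref{T:main} one may take $\pt/(1-\pt)=(\kO/\kD)^{1/4}$. Moreover, as $L\to\infty$,
\[
Q_{L,p}(R_L\le\epsilon)\to1\quad\text{if }p<\pt,
\qquad
Q_{L,p}(R_L\ge1-\epsilon)\to1\quad\text{if }p>\pt .
\]
\end{theorem}

\begin{remark}
This value of $\pt$ agrees with~\cite{Bu}. In the arXiv text of \cite[Theorem~2.5]{BK} the ratio of the stiffnesses is printed inverted.
\end{remark}

Sections~\ref{S:gauss} and~\ref{S:proof} prove Theorem~\ref{T:main}. Section~\ref{S:dual} is needed only for Theorem~\ref{T:torus}.

\subsection{Discussion}

The proof of Theorem~\ref{T:main} quotes three textbook results: the FKG inequality, the Gaussian Poincar\'e inequality and the ergodic decomposition. No determinant or free energy is evaluated, the transition point need not be known, and no Gibbs formalism for $\omega$ is required. The argument does depend on both Gaussians in \eqref{V} being centered, so it does not cover the triple-well potentials discussed in~\cite{BK}. An extension to $d>2$ is asserted in~\cite{BK} but not carried out there.

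Several ingredients are borrowed. The measure $Q_{L,p}$, and the use of its conditional Gaussian structure to control the tilt, come from~\cite{BK}. The FKG property of $w$ was found by Buchholz~\cite{Bu}; we include a short derivation. Our contours are of the kind used for the random-cluster model~\cite{LMMRS} and in~\cite{Bu}. Lemma~\ref{L:shearer} is a form of Shearer's inequality~\cite{CGFS} for supermodular functions, proved by a standard uncrossing argument. Lemma~\ref{L:geom} adapts Tim\'ar's cycle-space approach to boundary connectivity~\cite{T}. Deducing a transition from an estimate that is uniform in the parameter is the scheme of Koteck\'y and Shlosman~\cite{KS}. What appears to be new is the contour bound obtained by combining Lemmas~\ref{L:swap} and~\ref{L:shearer}.

\subsection{Outline of the proof}

Suppose that $\omega$ has a contour, and let $A$ be the set of bonds on its disordered side. We trade the pair $(\omega,\emptyset)$ for the pair $(\omega\cap A,\omega\cup A)$, in which the contour has disappeared. Once the heights on the contour are pinned, the Gaussian integrals of the two pairs differ by an exact power of $q$. Unpinning costs a constant per site of the contour (Lemma~\ref{L:swap}).

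Summing over $\omega$ leaves the probabilities of $\{\omega\subset A\}$ and $\{\omega\supset A\}$. By FKG and symmetry, these are at most $w(\emptyset)^{1-\theta}$ and $w(\B_L)^\theta$, where $\theta=|A|/|\B_L|$ (Lemma~\ref{L:shearer}). The parameter $p$ and all volume terms now cancel, and a Peierls bound remains. Hence any two bonds are likely to be of the same type, whatever $p$ is. We choose $p$ so that a bond is ordered with probability $1/2$, let $L\to\infty$, and find both states among the ergodic components of the limit.

\section{Gaussian calculations}\label{S:gauss}

\subsection{Variance bounds}

Under $P_\omega$, the vector $\eta$ is the standard Gaussian on the space of gradients with the norm $(\sum_b\kappa_b\eta_b^2)^{1/2}$. Therefore, for real numbers $u_b$,
\begin{equation}\label{up}
\Var_\omega\Bigl(\sum_bu_b\eta_b\Bigr)
=\max_{\nabla\phi\ne0}\frac{\bigl(\sum_bu_b(\nabla\phi)_b\bigr)^2}{\sum_b\kappa_b(\nabla\phi)_b^2}
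\le\sum_b\frac{u_b^2}{\kappa_b}.
\end{equation}
In particular, these variances are non-increasing in $\omega$, and the covariance matrix of $\eta$ is at most the identity. Next, if $x$ is not the pinned site and $x\notin U\subset\T_L$, then
\begin{equation}\label{low}
\Var_\omega\bigl(\phi_x\,\big|\,\phi_y,\ y\in U\bigr)\ge\Bigl(\sum_{b\ni x}\kappa_b\Bigr)^{-1},
\end{equation}
because equality holds when we condition on all the other heights.

\begin{lemma}\label{L:tails}
Let $b\in\B_L$ and $\lambda>0$.

\noindent{\rm(a)} If the seven bonds of two plaquettes through $b$ are ordered, then $P_\omega(|\eta_b|\ge\lambda/\sqrt q)\le1/(4\lambda^2)$.

\noindent{\rm(b)} If the $2d$ bonds at an endpoint of $b$ are disordered, then $P_\omega(|\eta_b|\le\lambda)\le d\lambda$.
\end{lemma}

\begin{proof}
(a) Write $\eta_b$ as $\frac35\eta_b$ plus $\frac15$ of the height increment along each of the two three-bond detours. Then \eqref{up} gives $\Var_\omega(\eta_b)\le3/(5q)$. It remains to check that $t^2P(|X|\ge t)\le5/12$ for a standard normal $X$, with density $h$. At the maximizing $t>0$ we have $t\,h(t)=P(|X|\ge t)\le2h(t)/t$, so $t\le\sqrt2$. As $t^3h(t)$ increases on $[0,\sqrt3]$, the maximum is at most $2^{3/2}h(\sqrt2)=2/(\ee\sqrt\pi)<5/12$.

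(b) Pin the other endpoint. By \eqref{low}, $\Var_\omega(\eta_b)\ge1/(2d)$, so the density of $\eta_b$ is at most $\sqrt{d/\pi}\le d/2$.
\end{proof}

\subsection{Exchange across a contour}

Let $A$ be a non-empty proper subset of $\B_L$. Its \emph{contour} $\partial A$ is the set of bonds outside $A$ that share a plaquette with a bond of $A$. Let $S$ be the set of their endpoints, and define
\[
\EE_A=\{\omega:\ \partial A\subset\omega,\text{ and every bond of $A$ that meets $S$ is disordered}\}.
\]
A site with bonds both in and out of $A$ has two perpendicular such bonds, so it lies in $S$. Thus a site outside $S$ is either \emph{inner}, with all its bonds in $A$, or \emph{outer}, with none. An inner site is never adjacent to an outer one. We write
\begin{itemize}\itemsep0pt
\item $n=|S|$, and $k$ for the number of connected components of the graph $(S,\partial A)$;
\item $m$ for the number of inner sites;
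\item $r$ for the number of pairs $(x,b)$ with $b\in A$ and $x\in S$ an endpoint of $b$;
\item $\theta=|A|/|\B_L|$.
\end{itemize}

These numbers satisfy
\begin{equation}\label{count}
\theta N=m+\frac r{2d},\qquad r\ge2,\qquad n\le4dr .
\end{equation}
Indeed, counting endpoints of bonds of $A$ gives $2|A|=2dm+r$. A plaquette with bonds both in and out of $A$ contains at least two of the pairs $(x,b)$, and each pair lies in $2(d-1)$ plaquettes. So $r\ge2$ and there are at most $dr$ such plaquettes. They cover $S$.

\begin{lemma}\label{L:swap}
Let $M=(2d)^n(dL\sqrt q)^{k-1}$. For every $\omega\in\EE_A$,
\[
Z(\omega)\,Z(\emptyset)\le M\,q^{m/2}\,Z(\omega\cap A)\,Z(\omega\cup A).
\]
\end{lemma}

\begin{proof}
For $\sigma\subset\B_L$, let $Z_S(\sigma)$ be the integral in \eqref{w} with all heights in $S$ pinned to zero. It factors into integrals over the inner and the outer heights,
$Z_S(\sigma)=Z_{\rm in}(\sigma\cap A)\,Z_{\rm out}(\sigma\setminus A)$.
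Scaling the inner heights gives $Z_{\rm in}(\emptyset)=q^{m/2}Z_{\rm in}(A)$. Hence
\begin{equation}\label{exact}
Z_S(\omega)\,Z_S(\emptyset)=q^{m/2}\,Z_S(\omega\cap A)\,Z_S(\omega\cup A).
\end{equation}

List $S$ as $x_1,\dots,x_n$ so that each site, except the first of each component, is joined to an earlier site by a bond of $\partial A$. Pin $\phi_{x_1}=0$ and put
$v_j(\sigma)=\Var_\sigma(\phi_{x_j}\,|\,\phi_{x_1},\dots,\phi_{x_{j-1}})$.
The density of $(\phi_{x_2},\dots,\phi_{x_n})$ at the origin is $Z_S(\sigma)/Z(\sigma)$, so
\begin{equation}\label{unpin}
Z(\sigma)=Z_S(\sigma)\prod_{j=2}^n\sqrt{2\pi v_j(\sigma)}.
\end{equation}
In $\omega\cap A$, every bond that meets $S$ is disordered. Thus \eqref{low} gives
\[
v_j(\omega\cap A)\ge\frac1{2d},\qquad v_j(\omega\cup A)\ge\frac1{2dq}.
\]
If $x_j$ is joined to an earlier site by a bond $b\in\partial A\subset\omega$, then $v_j(\sigma)\le\Var_\sigma(\eta_b)$, and \eqref{up} gives
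\[
v_j(\omega)\le\frac1q,\qquad v_j(\emptyset)\le1 .
\]
For the other $k-1$ indices $j\ge2$, both variances are at most $dL$, by \eqref{up} along a shortest path from $x_1$ to $x_j$. So the ratio
\[
\frac{v_j(\omega)\,v_j(\emptyset)}{v_j(\omega\cap A)\,v_j(\omega\cup A)}
\]
is at most $(2d)^2$ in the first case and $(2d)^2(dL)^2q$ in the second. Together with \eqref{exact} and \eqref{unpin}, this proves the lemma.
\end{proof}

\section{Proof of phase coexistence}\label{S:proof}

\subsection{A contour bound from the FKG inequality}

The FKG inequality~\cite{FKG} says that increasing events are non-negatively correlated under any strictly positive probability $w$ on the subsets of a finite set that satisfies
\begin{equation}\label{lattice}
w(\omega\cup\omega')\,w(\omega\cap\omega')\ge w(\omega)\,w(\omega').
\end{equation}
In our case, for $b\notin\omega$,
\begin{equation}\label{odds}
\frac{w(\omega\cup\{b\})}{w(\omega)}
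=z\,E_\omega\bigl(\ee^{-(q-1)\eta_b^2/2}\bigr)
=\frac z{\sqrt{1+(q-1)\Var_\omega(\eta_b)}} .
\end{equation}
By \eqref{up}, this is non-decreasing in $\omega$. Adding the bonds of $\omega\setminus\omega'$ one at a time to $\omega'$ and to $\omega\cap\omega'$ yields \eqref{lattice}.

\begin{lemma}\label{L:shearer}
For every $A\subset\B_L$, with $\theta=|A|/|\B_L|$,
\[
Q_{L,p}(\omega\supset A)\le w(\B_L)^{\theta},\qquad
Q_{L,p}(\omega\subset A)\le w(\emptyset)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Let $F(A)=\log Q_{L,p}(\omega\supset A)-\frac{|A|}{|\B_L|}\log w(\B_L)$. Given $\omega\supset A\cap A'$, the law of the remaining bonds still satisfies \eqref{lattice}. So the FKG inequality gives
\[
F(A\cup A')+F(A\cap A')\ge F(A)+F(A').
\]
It follows that the union of two maximizers of $F$ is a maximizer, and hence so is the union of all of them. That union is invariant under the symmetries of the torus, which act transitively on bonds. It is therefore $\emptyset$ or $\B_L$. Since $F$ vanishes at both, $F\le0$.

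The second bound follows by applying the same argument to the law of $\B_L\setminus\omega$, which also satisfies \eqref{lattice}, and to the set $\B_L\setminus A$.
\end{proof}

\begin{proposition}\label{P:contour}
For every $p\in(0,1)$ and every non-empty proper subset $A$ of $\B_L$,
\begin{equation}\label{contour}
Q_{L,p}(\EE_A)\le(2d)^n\,(dL\sqrt q)^{k-1}\,q^{\theta/2-r/(4d)} .
\end{equation}
\end{proposition}

\begin{proof}
Since $|\omega\cap A|+|\omega\cup A|=|\omega|+|A|$, Lemma~\ref{L:swap} reads
\[
w(\omega)\,w(\emptyset)\le Mq^{m/2}z^{-|A|}\,w(\omega\cap A)\,w(\omega\cup A),\qquad\omega\in\EE_A .
\]
The pair $(\omega\cap A,\omega\cup A)$ determines $\omega$. Summing over $\omega$ and using Lemma~\ref{L:shearer},
\[
Q_{L,p}(\EE_A)\le Mq^{m/2}z^{-|A|}\,\frac{Q_{L,p}(\omega\subset A)\,Q_{L,p}(\omega\supset A)}{w(\emptyset)}
\le Mq^{m/2}z^{-|A|}\Bigl(\frac{w(\B_L)}{w(\emptyset)}\Bigr)^{\theta}.
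\]
Scaling all heights gives $w(\B_L)/w(\emptyset)=z^{|\B_L|}q^{-(N-1)/2}$. The powers of $z$ cancel, and $m-\theta(N-1)=\theta-r/(2d)$ by \eqref{count}.
\end{proof}

\subsection{Long-range order on tori}

What follows is a Peierls argument on the torus. By a \emph{line} we mean a closed straight path of $L$ bonds.

\begin{lemma}\label{L:geom}
Let $e\in\omega$ and $f\notin\omega$ be bonds. There is a set $A$, determined by $f$ and $\partial A$, such that $f\in A$, $e\notin A$ and $\omega\in\EE_A$. Either $\partial A$ is connected, or each of its components has at least $L$ sites.
\end{lemma}

\begin{proof}
Let $D$ be the connected cluster of ordered bonds that contains $e$. Let $A$ consist of the bonds reachable from $f$ by a chain of bonds outside $D$ in which consecutive bonds share a plaquette. Then $\partial A\subset D$. An ordered bond that meets $S$ belongs to $D$ and hence not to $A$, so $\omega\in\EE_A$. Replacing $D$ by $\partial A$ in the definition gives the same set $A$.

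Suppose that a component of $\partial A$ has site set $S_0$ with $|S_0|<L$. Define $\alpha=\nabla\one_{S_0}$ on $A$ and $\alpha=0$ elsewhere. As $\nabla\one_{S_0}$ vanishes on $\partial A$, we have $\alpha=\nabla\one_{S_0}$ on $A\cup\partial A$. Each plaquette lies in $A\cup\partial A$ or avoids $A$, so $\alpha$ has zero circulation around it. In each direction some line misses $S_0$, and $\alpha$ vanishes on that line. The plaquettes and these $d$ lines generate all cycles of the torus, so $\alpha=\nabla g$ for some function $g$.

Now $g$ is constant on the connected graph $D$, and $g-\one_{S_0}$ is constant on the connected graph $A\cup\partial A$. Both graphs contain $S$. Hence $\one_{S_0}$ is constant on $S$, that is, $S_0=S$.
\end{proof}

\begin{proposition}\label{P:LRO}
There is a constant $C_1=C_1(d)$ such that, for $q$ large and $L\ge L_0(q,d)$,
\[
Q_{L,p}(e\in\omega,\ f\notin\omega)\le\delta:=C_1q^{-1/(2d)}
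\qquad\text{for all }p\in(0,1)\text{ and }e,f\in\B_L .
\]
\end{proposition}

\begin{proof}
We sum \eqref{contour} over the sets $A$ that can arise in Lemma~\ref{L:geom}. At most $(2d)^{2dn}$ connected bond sets with $n$ sites contain a given site, since each is traced out by a walk of $2dn$ steps.

If $\partial A$ is connected, let $\Delta\supset S$ be the cube of sites within $\ell^\infty$-distance $n$ of some $x\in S$. Its complement is connected or empty, so it is entirely inner or entirely outer. Since $e$ has no inner endpoint and $f$ has no outer endpoint, $\Delta$ contains $e$ or $f$. This leaves at most $2(2n+1)^d$ choices for $x$.

Fix $K=K(d)$ with $2(2n+1)^d(2d)^{2dn+n}\le K^n$ for all $n\ge1$. Put $n_0=16d^2$, so that $r/(4d)\ge n/n_0$ by \eqref{count}. Take $q$ so large that $t=Kq^{-1/n_0}\le1/2$. There are three contributions.

\emph{Connected contours with $n\ge n_0$.} These contribute at most $\sqrt q\sum_{n\ge n_0}t^n\le2K^{n_0}q^{-1/2}$.

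\emph{Connected contours with $n<n_0$.} Let $L>2n_0+1$. If the complement of $\Delta$ is outer, then $\theta\le(2n_0+1)^d/N$, while $r\ge2$. If it is inner, consider the $2d-1$ lines through the endpoints of one bond of $\partial A$. Each contains an inner site. Following it from there in both directions until it hits $S$, we find two of the pairs counted by $r$. So $r\ge4d-2\ge2d+2$, while $\theta\le1$. In both cases $q^{\theta/2-r/(4d)}\le2q^{-1/(2d)}$ for large $L$. The contribution is at most $2K^{n_0}q^{-1/(2d)}$.

\emph{Disconnected contours.} The right side of \eqref{contour} is at most the product, over the components, of $dL\sqrt q\,(2dq^{-1/n_0})^{n_i}$, where $n_i\ge L$ is the number of sites of the $i$-th component. The contribution is therefore at most
\[
\exp\Bigl\{dL\sqrt q\,N\sum_{n\ge L}t^n\Bigr\}-1,
\]
which tends to zero as $L\to\infty$. The claim follows with $C_1=5K^{n_0}$.
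\end{proof}

\subsection{The two states in infinite volume}\label{S:inf}

We use two standard facts.

The first is the Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM}: if a Gaussian vector has covariance at most the identity, then any $a$-Lipschitz function of it has variance at most $a^2$.

The second is the ergodic decomposition; see \cite[Chapter~14]{G} and, for gradient fields, \cite[Chapter~3]{Sh}. A shift-invariant law $Q$ is, in a unique way, the average of a random ergodic law $\nu$, its ergodic component. Averages of the shifts of $X\in L^2(Q)$ over growing cubes converge in $L^2(Q)$ to $E_\nu X$. The ergodic components of a shift-invariant gradient Gibbs measure are almost surely gradient Gibbs measures for the same potential.

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Step 1: the limit.} By continuity there is $p_L\in(0,1)$ with $Q_{L,p_L}(b\in\omega)=1/2$ for one, and hence every, bond $b$. The ratio \eqref{odds} lies in $[z/\sqrt q,z]$, so $z_L=p_L/(1-p_L)$ lies in $[1,\sqrt q]$. Extend torus configurations periodically to $\Z^d$. The laws are tight because $E_\omega\eta_b^2\le1$. Along a subsequence, $p_L\to\pt\in(0,1)$ and $Q_{L,p_L}$ converges weakly to a shift-invariant law $Q$.

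For bounded continuous local $F$, the function $\gamma^p_\Lambda F$ in \eqref{DLR} is bounded, local and jointly continuous in $(p,\eta)$. For large $L$, the functions $F$ and $\gamma_\Lambda^{p_L}F$ have the same mean under $Q_{L,p_L}$. So the $\eta$-marginal of $Q$ is a gradient Gibbs measure at $\pt$. Let $\nu$ be the ergodic component of $Q$. Its $\eta$-marginal is ergodic and averages to that of $Q$. By uniqueness of the decomposition, it is almost surely a gradient Gibbs measure at $\pt$.

\emph{Step 2: both phases occur.} Let $\rho$ be the average of $\nu(b\in\omega)$ over the $d$ directions of $b$. It is the $L^2(Q)$-limit of the fraction of ordered bonds in a large cube. Hence $E\rho=1/2$ and, by Proposition~\ref{P:LRO}, $E[\rho(1-\rho)]\le\delta$. If $\rho>2\delta$ almost surely, then $E[\rho(1-\rho)]>2\delta E(1-\rho)=\delta$, a contradiction. The same applies to $1-\rho$. Thus
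\begin{equation}\label{both}
\text{each of }\{\rho\le2\delta\}\text{ and }\{\rho\ge1-2\delta\}\text{ has positive probability.}
\end{equation}

\emph{Step 3: conditional bounds pass to $\nu$.} Fix a bond $b$. Let $g:\R\to\R$ be $a$-Lipschitz and let $G$ be a local function of $\omega$. We claim that
\begin{equation}\label{transfer}
E_\omega\,g(\eta_b)\le G(\omega)\text{ for all $\omega$ on all large tori}
\quad\Longrightarrow\quad
E_\nu\,g(\eta_b)\le E_\nu G\text{ a.s.}
\end{equation}
Let $X_\Lambda$ be the average of the shifts of $g(\eta_b)-G(\omega)$ over a cube $\Lambda$. On a large torus and given $\omega$, it has non-positive mean and is an $a|\Lambda|^{-1/2}$-Lipschitz function of $\eta$. By \eqref{up} and the Poincar\'e inequality, its positive part has mean at most $a|\Lambda|^{-1/2}$. The positive part is continuous and non-negative, so this bound also holds under $Q$. Letting $\Lambda\uparrow\Z^d$ proves \eqref{transfer}.

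\emph{Step 4: conclusion.} Taking $g(s)=\pm s$ and $G=0$ shows that $\nu$ almost surely has zero tilt. By monotone approximation, \eqref{transfer} also holds when $g$ is the indicator of an open set. Apply it to $\{|s|>\lambda/\sqrt q\}$ and to $\{|s|<\lambda\}$. For $G$, take the corresponding bound in Lemma~\ref{L:tails} plus the indicator that its hypothesis fails. Under $\nu$, each bond is disordered with probability at most $d(1-\rho)$ and ordered with probability at most $d\rho$. So, almost surely, for all $b$ and all rational $\lambda>0$,
\[
\nu\bigl(|\eta_b|>\lambda/\sqrt q\bigr)\le7d(1-\rho)+\frac1{4\lambda^2},
\qquad
\nu\bigl(|\eta_b|<\lambda\bigr)\le2d^2\rho+d\lambda .
\]
The right sides are continuous in $\lambda$, so the bounds extend to all $\lambda>0$ and to the corresponding closed events.

By \eqref{both} we can choose two components with all these almost-sure properties, one with $\rho\ge1-2\delta$ and one with $\rho\le2\delta$. Let $\mu_\ord$ and $\mu_\dis$ be their $\eta$-marginals. They satisfy \eqref{ord} and \eqref{dis} with $\epsilon=7d^2\delta$. For large $q$, these bounds show that $\{|\eta_b|\le q^{-1/4}\}$ has probability above $1/2$ under $\mu_\ord$ and below $1/2$ under $\mu_\dis$. The two measures are therefore distinct.
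\end{proof}

\section{Duality and the transition point}\label{S:dual}

Let $d=2$. The self-duality of the model was discovered in~\cite{BK}, and its form in terms of spanning trees follows~\cite{Bu}. We need it only up to a polynomial factor. Identify the dual torus with $\T_L$, and let $\omega^*$ be the set of bonds dual to those outside $\omega$. The map $\omega\mapsto\omega^*$ is a bijection, and $|\omega^*|=2N-|\omega|$.

\begin{lemma}\label{L:dual}
If $z=q^{1/4}$, then $w(\omega^*)\le2N\sqrt q\,w(\omega)$ for every $\omega$.
\end{lemma}

\begin{proof}
By Kirchhoff's matrix-tree theorem, $Z(\omega)$ is a constant multiple of $T(\omega)^{-1/2}$, where $T(\omega)=\sum_\tau q^{|\tau\cap\omega|}$ and $\tau$ runs over the spanning trees. Since $\tau$ has no cycle, the $N+1$ bonds of $\tau^*$ connect the dual torus. Discarding two suitable ones leaves a spanning tree $\tau'$, and each $\tau'$ arises from at most $(2N)^2$ trees $\tau$. Moreover,
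\[
|\tau'\cap\omega^*|\ge|\B_L\setminus(\tau\cup\omega)|-2=N-1-|\omega|+|\tau\cap\omega| .
\]
Hence $T(\omega)\le(2N)^2q^{|\omega|-N+1}T(\omega^*)$. Insert this into
$w(\omega^*)/w(\omega)=q^{(N-|\omega|)/2}\sqrt{T(\omega)/T(\omega^*)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:torus}]
Let $p_L$ and $z_L$ be as in Section~\ref{S:inf}, and take $q$ so large that $5\delta<1/2$. Under $Q_{L,p_L}$ with $L$ large, $ER_L=1/2$ and $E[R_L(1-R_L)]\le\delta$. Therefore
\[
Q_{L,p_L}(R_L\le4\delta)\ge E(1-R_L)-\frac{E[R_L(1-R_L)]}{4\delta}\ge\frac14,
\]
and likewise $Q_{L,p_L}(R_L\ge1-4\delta)\ge1/4$. Changing $p_L$ to $p$ reweights $\omega$ by $(z/z_L)^{2NR_L}$. Comparison with these two events gives
\begin{equation}\label{tilt}
\begin{aligned}
Q_{L,p}(R_L>5\delta)&\le4(z/z_L)^{2N\delta}&&\text{if }z\le z_L,\\
Q_{L,p}(R_L<1-5\delta)&\le4(z_L/z)^{2N\delta}&&\text{if }z\ge z_L .
\end{aligned}
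\end{equation}
At $z=q^{1/4}$, Lemma~\ref{L:dual} shows that $\{R_L\ge1/2\}$ and $\{R_L\le1/2\}$ both have probability at least $1/(1+2N\sqrt q)$. By \eqref{tilt}, this forces $|\log(z_L/q^{1/4})|=O(N^{-1}\log N)$. So $z_L\to q^{1/4}$, which identifies $\pt$. Since $5\delta\le\epsilon$, the limits for $p\ne\pt$ now follow from \eqref{tilt}.
\end{proof}

\end{document}
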